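\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Var}{\mathrm{Var}_{\mu}}
\newcommand{\NV}{\mathrm{NV}_{\mu}}
\newcommand{\etap}{\widehat{\eta}_{\mu}^{(p)}}
\newcommand{\etac}{\widehat{\eta}_{\mu}^{(c)}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Number variances and the wave equation]{Number variances on Euclidean and
hyperbolic spaces via the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
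\subjclass[2020]{Primary: 60G55. Secondary: 60G57, 35Q05}
\keywords{Hyperuniformity, number variance, Beck's theorem, energy method}

\begin{abstract}
Bj\"orklund and Byl\'ehn proved that a non-deterministic invariant random measure on
Euclidean or real hyperbolic space cannot have number variance of smaller order than the
area of spheres, and that complementary series diffraction forces faster growth. We give
a short proof of these results. The first follows, in both geometries at once and without
Fourier analysis, from the monotonicity of the energy of a wave equation. The second
follows from the same equation by Sturm comparison.
\end{abstract}

\maketitle

\section{Introduction}

A particle system is \emph{hyperuniform}, in the terminology of Torquato and Stillinger
\cite{TS}, if the variance of the number of particles in a large ball is negligible
compared to its volume. Work of Beck \cite{Beck} shows that in Euclidean space this
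cancellation stops at the order of the surface area. Bj\"orklund and Byl\'ehn \cite{BB}
established such a bound for invariant random measures on both Euclidean and real
hyperbolic spaces. In hyperbolic space area and volume are comparable, so their theorem
rules out hyperuniformity in this sense.

The purpose of this article is to prove their theorems by calculus alone. The proof in
\cite{BB} decomposes the variance into frequencies and determines the asymptotics of each
frequency. We instead regard the fluctuation in a ball of radius $r$ as a curve in a
Hilbert space and differentiate it with respect to $r$.

\subsection{Random measures}

Throughout, either $X=\R^n$ with $n\geq1$ and $G$ is the group of translations, or
\[
X=\Hy^n=\{x\in\R^{1+n}: x_0^2-x_1^2-\dots-x_n^2=1,\ x_0>0\}
\]
with $n\geq2$ and $G=\SO^{\circ}(1,n)$. We put $\rho=\frac{n-1}{2}$ and write $dx$ for the
Riemannian volume. Open balls are denoted by $B_r(x)$, and $B_r=B_r(o)$, where $o=0$ or
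$o=(1,0,\dots,0)$ respectively.

An \emph{invariant random measure} is a $G$-invariant probability measure $\mu$ on the
space of positive Radon measures $p$ on $X$. It is \emph{locally square-integrable} if the
linear statistic $Sf(p)=\int f\,dp$ lies in $L^2(\mu)$ for every bounded Borel function
$f:X\to\R$ of bounded support. Its \emph{number variance} is then
\[
\NV(r)=\Var(S\chi_{B_r}) \, .
\]
We call $\mu$ \emph{deterministic} if it is a point mass, necessarily at a multiple of the
volume measure. In that case $\NV$ vanishes identically, so it has to be excluded from any
lower bound, as is implicit in \cite{BB}.

\subsection{Number variances in $\R^n$}

The Euclidean result is the following version of Beck's Theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BB}}]\label{ThmEuclidean}
Every non-deterministic, invariant, locally square-integrable random measure $\mu$ on
$\R^n$ satisfies
\[
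\limsup_{R\to+\infty}\frac{\NV(R)}{\Vol_{n-1}(\partial B_R)}>0 \, .
\]
\end{theorem}

\subsection{Number variances and diffraction measures in $\Hy^n$}

For $\lambda\in\mathbb{C}$, the \emph{spherical function} $\omega_{\lambda}$ on $\Hy^n$ is
the average over unit vectors $\theta\in\R^n$ of the functions
\begin{equation}\label{EqPlaneWave}
x\longmapsto(x_0-x_1\theta_1-\dots-x_n\theta_n)^{-\rho-i\lambda} \, ,
\end{equation}
and the spherical transform of a radial function $f$ is
$\widehat f(\lambda)=\int f\omega_{\lambda}\,dx$. The \emph{principal} and
\emph{complementary diffraction measures} of $\mu$ are by definition the positive measures
$\etap$ and $\etac$ for which
\begin{equation}\label{EqDiffraction}
\Var(Sf)=\int_{(0,\infty)}|\widehat f(\lambda)|^2\,d\etap(\lambda)
+\int_{[0,\rho]}|\widehat f(i\lambda)|^2\,d\etac(\lambda)
\end{equation}
for all radial $f\in C_c^{\infty}(\Hy^n)$; see \cite[Theorem 1.1]{BB2} for their
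construction. They enter this article only because the hypotheses of items (1) and (2)
below are phrased in terms of them.

\begin{theorem}[{\cite[Theorem 1.4]{BB}}]\label{ThmHyperbolic}
Every non-deterministic, invariant, locally square-integrable random measure $\mu$ on
$\Hy^n$ satisfies
\begin{equation}\label{EqMain}
\limsup_{R\to+\infty}\frac{\NV(R)}{\Vol(B_R)}>0 \, .
\end{equation}
In addition:
\begin{enumerate}
\item If $\etac(\{0\})>0$, then
\[
\liminf_{R\to+\infty}\frac{\NV(R)}{R^2\,\Vol(B_R)}>0 \, .
\]
\item If $0<\delta<1$ and $\etac([\delta\rho,\rho))>0$, then
\[
\liminf_{R\to+\infty}\frac{\NV(R)}{\Vol(B_R)^{1+\delta}}>0 \, .
\]
\end{enumerate}
\end{theorem}

Theorem \ref{ThmEuclidean} and Equation \eqref{EqMain} have a common explanation. Average
the fluctuation of $p(B_r(x))$ over the center $x$ against a test function, and divide by
the square root of the area of $\partial B_r$. The resulting vector $u(r)\in L^2(\mu)$
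obeys a wave equation, whose energy $\norm{u'}^2-\ip{u}{u''}$ is positive for small $r$
and never decreases. If $\NV(r)$ were of smaller order than the area, then $u$ and $u''$
would tend to zero, hence so would $u'$ and the energy, a contradiction. We prove a
slightly stronger statement, Theorem \ref{ThmLocal}, which finds a radius of large
variance in \emph{every} interval $[R,R+1]$ with $R\geq1$.

\subsection{Related work}

In \cite{BB}, Theorem \ref{ThmEuclidean} is derived from the Bochner--Schwartz Theorem and
the asymptotics of Bessel functions. Equation \eqref{EqMain} is derived from the existence
of diffraction measures, an asymptotic expansion of $\omega_{\lambda}$ proved separately
in odd and even dimensions, and the non-vanishing of the Harish-Chandra $c$-function. Our
proof of these two bounds uses none of this. The spectral method does give something that
we do not pursue, namely constants expressed through the diffraction measure. It is also
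the viewpoint of the survey \cite[Chapter 2]{LR} and of the analogue for regular trees in
\cite{By}. For Beck's bound on the spherical cap discrepancy of finite sets, Bilyk and
Brauchart \cite{BiBr} have given a Fourier-free proof of a different kind, based on
Stolarsky's invariance principle.

Our tools are classical. Lemma \ref{LemmaWave} is a form of the Euler--Poisson--Darboux
equation for spherical means \cite{John,Helgason}, and Lax and Phillips \cite{LP} used the
wave equation to count lattice points in both geometries. The symmetry of the Laplacian
with respect to invariant kernels is familiar from Selberg \cite{Selberg}. Monotone
energies for second order equations go back to Sonin, see \cite[Section 7.31]{Szego}, and
Kato \cite{Kato} used Hilbert space versions of them to bound solutions of the reduced
wave equation from below. What appears to be new is their application to the covariance of
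a random measure.

\section{Ball integrals on Euclidean and hyperbolic spaces}

We fix notation in Subsection \ref{SubsecLaplace}, derive the wave equation in Subsection
\ref{SubsecWave} and transfer it to $L^2(\mu)$ in Subsection \ref{SubsecStatistics}.

\subsection{The Laplace operator}\label{SubsecLaplace}

Let $\Delta$ be the Laplace--Beltrami operator of $X$, and set
\[
s(r)=r,\quad L=\Delta\quad\text{on }\R^n,\qquad\qquad
s(r)=\sinh(r),\quad L=\Delta+\rho^2\quad\text{on }\Hy^n .
\]
The area of $\partial B_r$ is a constant multiple of $s(r)^{2\rho}$. In particular, on
$\Hy^n$,
\begin{equation}\label{EqVolume}
\Vol(B_R)\asymp_n s(R)^{2\rho}\asymp_n e^{2\rho R}\, ,\qquad R\geq1 \, .
\end{equation}
In both geometries the function
\[
V(r)=\frac{\rho(\rho+1)}{s(r)^2}\, ,\qquad r>0 \, ,
\]
satisfies $V\geq0$ and $V'\leq0$. We also recall that $\Delta$ is a linear combination of
squares of vector fields that generate one-parameter subgroups of $G$. On $\R^n$ we have
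$\Delta=\sum_j\partial_j^2$, and on $\Hy^n$,
\[
\Delta=\sum_{j=1}^n(x_0\partial_j+x_j\partial_0)^2
-\sum_{1\leq j<k\leq n}(x_j\partial_k-x_k\partial_j)^2 \, .
\]
Indeed, the right hand side is the Casimir operator, so it is $G$-invariant. It agrees
with $\Delta$ at $o$, because the first $n$ flows move $o$ along orthogonal unit speed
geodesics and the others fix $o$.

\subsection{A wave equation for ball integrals}\label{SubsecWave}

For a real-valued $\varphi\in C^{\infty}(X)$ and $r>0$, define
\[
A_r\varphi(x)=s(r)^{-\rho}\int_{B_r(x)}\varphi(y)\,dy \, .
\]

\begin{lemma}\label{LemmaWave}
Let $\varphi\in C^{\infty}(X)$ and let $b_n$ be the volume of the unit ball in $\R^n$.
\begin{enumerate}
\item $A_r\varphi(x)=r^{\rho+1}\Phi(r,x)$, where $\Phi$ is smooth on $[0,\infty)\times X$
and $\Phi(0,\cdot)=b_n\varphi$.
\item $\partial_r^2A_r\varphi=A_rL\varphi+V(r)A_r\varphi$.
\end{enumerate}
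\end{lemma}

\begin{proof}
Let $M(r,x)$ be the integral of $\varphi(\exp_x(r\theta))$ over the unit tangent vectors
$\theta$ at $x$. It is smooth on $\R\times X$, and $M(0,\cdot)=nb_n\varphi$. In polar
coordinates around $x$,
\[
F(r):=\int_{B_r(x)}\varphi(y)\,dy=\int_0^rs(t)^{n-1}M(t,x)\,dt
=r^n\int_0^1\Big(\frac{s(rt)}{r}\Big)^{n-1}M(rt,x)\,dt \, .
\]
This gives (1), since $n-\rho=\rho+1$ and $s(r)/r$ is smooth, positive and equal to $1$ at
$r=0$.

For (2), we have $F'=s^{2\rho}M$, so the divergence theorem gives
\[
\int_{B_r(x)}\Delta\varphi(y)\,dy=s^{2\rho}\,\partial_rM=F''-2\rho\frac{s'}{s}F' \, .
\]
Therefore
\[
(s^{-\rho}F)''=s^{-\rho}\Big(F''-2\rho\frac{s'}{s}F'\Big)+(s^{-\rho})''F
=A_r\Delta\varphi(x)
+\Big(\rho(\rho+1)\frac{(s')^2}{s^2}-\rho\frac{s''}{s}\Big)A_r\varphi(x) \, .
\]
The last bracket equals $V$ when $s(r)=r$, and $V+\rho^2$ when $s(r)=\sinh(r)$.
\end{proof}

\subsection{Linear statistics of ball integrals}\label{SubsecStatistics}

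From now on $\mu$ is an invariant locally square-integrable random measure on $X$. We
write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm of the real
Hilbert space $L^2(\mu)$, and $S_0f=Sf-\mathbb{E}_{\mu}(Sf)$. For
$\varphi\in C_c^{\infty}(X)$ and $r>0$, put
\[
u_{\varphi}(r)=S_0(A_r\varphi)\in L^2(\mu) \, .
\]

\begin{lemma}\label{LemmaCurve}
Let $\varphi\in C_c^{\infty}(X)$ and $r,t>0$. Then
\begin{enumerate}
\item $u_{\varphi}(r)=r^{\rho+1}v(r)$ for a smooth curve $v:[0,\infty)\to L^2(\mu)$ with
$v(0)=b_nS_0\varphi$;
\item $u_{\varphi}''=u_{L\varphi}+Vu_{\varphi}$;
\item $\norm{u_{\varphi}(r)}\leq\norm{\varphi}_{L^1}\,s(r)^{-\rho}\,\NV(r)^{1/2}$;
\item $\ip{u_{L\varphi}(r)}{u_{\varphi}(t)}=\ip{u_{\varphi}(r)}{u_{L\varphi}(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r$ in a bounded interval, the functions $\Phi(r,\cdot)$ of Lemma \ref{LemmaWave} are
supported in a fixed ball $B$, so they form a smooth curve for the supremum norm. On
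functions supported in $B$ we have $\norm{S_0f}\leq\norm{S\chi_B}\sup|f|$. Hence (1) and
(2) follow by applying $S_0$ to Lemma \ref{LemmaWave}.

By Fubini's Theorem,
\[
u_{\varphi}(r)=s(r)^{-\rho}\int_X\varphi(x)\,S_0\chi_{B_r(x)}\,dx \, ,
\]
and $\norm{S_0\chi_{B_r(x)}}=\NV(r)^{1/2}$ for all $x$ by invariance. Minkowski's
inequality gives (3).

For (4), consider the bilinear form $Q(\varphi,\psi)=\ip{u_{\varphi}(r)}{u_{\psi}(t)}$ on
$C_c^{\infty}(X)$, which is continuous for the $L^1$-norm by (3). Since $A_r$ and $A_t$
commute with isometries and $\mu$ is invariant,
$Q(\varphi\circ g,\psi\circ g)=Q(\varphi,\psi)$ for all $g\in G$. Differentiating along a
one-parameter subgroup with generating vector field $Y$ gives
$Q(Y\varphi,\psi)=-Q(\varphi,Y\psi)$, and so $Q(Y^2\varphi,\psi)=Q(\varphi,Y^2\psi)$. By
Subsection \ref{SubsecLaplace}, $L$ is a linear combination of such squares and the
identity. Thus $Q(L\varphi,\varphi)=Q(\varphi,L\varphi)$.
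\end{proof}

\section{Beck's Theorem and its hyperbolic analogue}

We deduce Theorem \ref{ThmEuclidean} and Equation \eqref{EqMain} from the following
refinement.

\begin{theorem}\label{ThmLocal}
Let $X$ be $\R^n$ or $\Hy^n$. If $\mu$ is not deterministic, then there is a constant
$c=c(\mu)>0$ such that
\[
\int_R^{R+1}\frac{\NV(r)}{s(r)^{n-1}}\,dr\geq c\, ,\qquad\forall\,R\geq1 \, .
\]
\end{theorem}

\begin{proof}
Countably many functions in $C_c^{\infty}(X)$ suffice to separate Radon measures. As $\mu$
is not a point mass, there is therefore a $\varphi\in C_c^{\infty}(X)$ with
$S_0\varphi\neq0$. Write $u=u_{\varphi}$ and $w=u_{L\varphi}$, so that $u''=w+Vu$, and
define the energy
\[
E=\norm{u'}^2-\ip{u}{u''} \, .
\]

\emph{The energy is non-decreasing.} Differentiating item (4) of Lemma \ref{LemmaCurve} in
$r$ and then setting $t=r$ gives $\ip{w'}{u}=\ip{u'}{w}$. Hence
\[
E'=\ip{u'}{u''}-\ip{u}{u'''}
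=\ip{u'}{w+Vu}-\ip{u}{w'+Vu'+V'u}=-V'\norm{u}^2\geq0 \, .
\]

\emph{The energy is positive.} Substituting $u=r^{\rho+1}v$ from item (1) of Lemma
\ref{LemmaCurve} gives
\[
E(r)=r^{2\rho}\Big((\rho+1)\norm{v}^2+r^2\big(\norm{v'}^2-\ip{v}{v''}\big)\Big) \, .
\]
This is positive for small $r>0$ because $v(0)\neq0$. Consequently $E(r)\geq E(1)>0$ for
all $r\geq1$.

\emph{The number variance controls the energy.} Since $V\geq0$,
\[
E=\tfrac12\big(\norm{u}^2\big)''-2\ip{u}{w+Vu}
\leq\tfrac12\big(\norm{u}^2\big)''+2\norm{u}\,\norm{w} \, .
\]
Fix $\beta\in C_c^{\infty}((0,1))$ with $\beta\geq0$ and $\int\beta=1$. Multiply by
$\beta(r-R)$ and integrate, using two integrations by parts in the first term. By item (3)
of Lemma \ref{LemmaCurve}, applied to $\varphi$ and to $L\varphi$, we obtain for $R\geq1$
that
\[
E(1)\leq\int_R^{R+1}\Big(\tfrac12\beta''(r-R)\norm{u}^2
+2\beta(r-R)\norm{u}\,\norm{w}\Big)dr
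\leq C\int_R^{R+1}\frac{\NV(r)}{s(r)^{n-1}}\,dr \, ,
\]
where $C=\frac12\norm{\beta''}_{\infty}\norm{\varphi}_{L^1}^2
+2\norm{\beta}_{\infty}\norm{\varphi}_{L^1}\norm{L\varphi}_{L^1}$. Take $c=E(1)/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEuclidean} and Equation \eqref{EqMain}]
Theorem \ref{ThmLocal} gives
\[
\limsup_{R\to+\infty}\frac{\NV(R)}{s(R)^{n-1}}\geq c>0 \, .
\]
The denominator is proportional to the area of $\partial B_R$, and on $\Hy^n$ it is
comparable to $\Vol(B_R)$ by Equation \eqref{EqVolume}.
\end{proof}

\section{Complementary series diffraction}

It remains to prove items (1) and (2) of Theorem \ref{ThmHyperbolic}, so let $X=\Hy^n$. As
in \cite[Theorem 8.1]{BB}, we bound the number variance in terms of
\[
h_{\lambda}(r)=\int_0^r\cosh(\lambda t)\,dt\, ,\qquad\lambda\geq0 \, .
\]
Here the bound comes from applying Lemma \ref{LemmaWave} to $\omega_{i\lambda}$.

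\begin{proposition}\label{PropComplementary}
There is a constant $a=a(n)>0$ such that
\[
\frac{\NV(R)}{s(R)^{n-1}}\geq a^2\int_{[0,\rho]}h_{\lambda}(R)^2\,d\etac(\lambda)\, ,
\qquad\forall\,R\geq1 \, .
\]
\end{proposition}

\begin{proof}
Let $\lambda\in[0,\rho]$. By Equation \eqref{EqPlaneWave}, $\omega_{i\lambda}$ is an
average of functions $z^{\rho-\lambda}$, where $z=(x_0-\sum_jx_j\theta_j)^{-1}>0$ is the
height in an upper half-space model with $\theta$ at infinity. Since
$\Delta z^{\alpha}=\alpha(\alpha-2\rho)z^{\alpha}$, we have $\omega_{i\lambda}>0$ and
$L\omega_{i\lambda}=\lambda^2\omega_{i\lambda}$. By Lemma \ref{LemmaWave}, the positive
function
\[
y_{\lambda}(r)=A_r\omega_{i\lambda}(o)=s(r)^{-\rho}\,\widehat{\chi}_{B_r}(i\lambda)
\]
solves $y_{\lambda}''=(\lambda^2+V)y_{\lambda}$, and both $y_{\lambda}$ and
$y_{\lambda}'$ tend to $0$ as $r\to0^+$. As $h_{\lambda}''=\lambda^2h_{\lambda}$, the
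Wronskian $y_{\lambda}'h_{\lambda}-y_{\lambda}h_{\lambda}'$ starts at $0$ and has
derivative $Vy_{\lambda}h_{\lambda}\geq0$. Hence $y_{\lambda}/h_{\lambda}$ is
non-decreasing, and for $R\geq1$,
\[
y_{\lambda}(R)\geq a\,h_{\lambda}(R)\, ,\qquad
a:=\min_{0\leq\lambda\leq\rho}\frac{y_{\lambda}(1)}{h_{\lambda}(1)} \, .
\]
The minimum is positive by continuity in $\lambda$.

Now take radial functions $f_j\in C_c^{\infty}(\Hy^n)$ with
$0\leq f_j\uparrow\chi_{B_R}$. By dominated convergence $\Var(Sf_j)\to\NV(R)$, and
$0\leq\widehat f_j(i\lambda)\uparrow s(R)^{\rho}y_{\lambda}(R)$. Discarding the first term
in Equation \eqref{EqDiffraction} and using monotone convergence, we get
\[
\NV(R)\geq s(R)^{2\rho}\int_{[0,\rho]}y_{\lambda}(R)^2\,d\etac(\lambda) \, .
\]
The last two displays prove the Proposition.
\end{proof}

\begin{proof}[Proof of items (1) and (2) of Theorem \ref{ThmHyperbolic}]
Note that $h_{\lambda}(R)$ is increasing in $\lambda$. By Proposition
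\ref{PropComplementary} and Equation \eqref{EqVolume}, for every $\delta\in[0,1)$ and
$R\geq1$,
\[
\frac{\NV(R)}{\Vol(B_R)}\gg_n\etac([\delta\rho,\rho))\,h_{\delta\rho}(R)^2 \, .
\]
For $\delta=0$ we have $h_0(R)^2=R^2$, which proves (1). For $\delta>0$ we have
\[
h_{\delta\rho}(R)^2=\frac{\sinh^2(\delta\rho R)}{(\delta\rho)^2}
\asymp_{n,\delta}e^{2\delta\rho R}\asymp_{n,\delta}\Vol(B_R)^{\delta} \, ,
\]
which proves (2).
\end{proof}

\end{document}
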